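# Maximum likelihood for polynomial Pickands functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extreme value copula can be fitted by maximizing the likelihood over the polynomial Pickands functions of degree at most $m+2$ (the full model), or over the Bernstein approximations of that order (the submodel). We determine how fast $m$ may grow with the sample size $n$. When $m\to\infty$, the estimator is consistent for every Pickands function, singular copulas included, if and only if $m=o(n)$ in the full model and $m=o(n^2)$ in the submodel. This holds with known margins and with ranks. Far beyond these thresholds, and for the unrestricted maximum likelihood estimator, there is an explicit limit, which is wrong for every copula except the comonotone one. For regular Pickands functions and known margins, the submodel has a second threshold at $m=n^{3/4}$. Below this exponent the estimator is efficient and improves strictly on the CFG estimator, and above it the root-$n$ rate is lost. For the full model, the corresponding exponent lies between $1/4$ and $3/8$.

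## 1. Introduction

A bivariate extreme value copula is determined by its Pickands function, a map $A:[0,1]\to\mathbb R$ subject to two requirements:

1. *Bounds*: $V\le A\le1$, where $V(t)=(1-t)\vee t$.
2. *Shape*: $A$ is convex.

We write $\mathcal A$ for the set of these functions. The copula is
$$C_A(u_1,u_2)=\exp\Big\{\log(u_1u_2)\,A\Big(\frac{\log u_2}{\log(u_1u_2)}\Big)\Big\},$$
so that $A=1$ gives independence and $A=V$ gives comonotonicity. The spectral measure of $A$ is the measure $A''$ on $(0,1)$, completed by the masses $1+A'(0)$ at $0$ and $1-A'(1)$ at $1$.

The best understood estimators of $A$ are explicit ones, such as the CFG estimator of Capéraà *et al.* [1] and its rank-based version in Genest and Segers [8]. They have to be corrected to become Pickands functions, see Fils-Villetard *et al.* [6] and Marcon *et al.* [13]. Likelihood methods avoid this step. Guillotte and Perron [10] described the polynomials in $\mathcal A$ of degree at most $m+2$, the *full model*, and the Bernstein approximations among them, the *submodel*. They proposed maximizing the likelihood over either set. In their simulations, the submodel estimator beat the CFG estimator, while the full model estimator became more biased as $m$ increased. A spline likelihood appears in Fernández Serrano [5].

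The available theory covers fixed parametric families, see Tawn [19] and Dombry *et al.* [3], and posterior consistency for copulas with a density, see Padoan and Rizzelli [15]. The general theory of sieves, developed by Geman and Hwang [7], Wong and Shen [23] and Shen [17], gives sufficient conditions in dominated models. It does not cover singular copulas or ranks, and it does not say when the method fails. To our knowledge, it has remained open which degrees give a consistent estimator, and whether the degree needs to be restricted at all.

Section 2 introduces the likelihood and a resolution $D$, of order $m$ in the full model and $\sqrt m$ in the submodel. This square root is familiar for Bernstein mixtures, see Kruijer and van der Vaart [12] and Vinayak *et al.* [22]. In Section 3, we characterize the degrees that give consistency on all of $\mathcal A$ (Theorem 3.4). The main tool is a comparison of the estimator with modifications of itself, which requires no density. In Section 4, we find the threshold for the root-$n$ rate (Theorem 4.4). Section 5 contains comments and an extension to higher dimensions. Four technical lemmas are proved in the Appendix.

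## 2. Polynomial likelihoods

### 2.1. The likelihood

Let $w(t)=t(1-t)$ and $G(t,s)=t\wedge s-ts$, and let $\|\cdot\|$ be the supremum norm. We identify a function with the measure of which it is the density. A measure $H$ on $[0,1]$ is *admissible* if its two *moments* $\int s\,dH$ and $\int(1-s)\,dH$ are at most $1$. Its restriction to $(0,1)$ is denoted by $H^\circ$. For $0<t<1$, put
$$A_H(t)=1-\int G(t,s)\,H(ds),\qquad \alpha_H(t)=1-\int_{[0,t]}s\,dH,\qquad \beta_H(t)=1-\int_{(t,1]}(1-s)\,dH,$$
and $\kappa_H=\alpha_H\beta_H$. These functions depend only on $H^\circ$, and $\alpha_H=A_H-tA_H'$, $\beta_H=A_H+(1-t)A_H'$. The Pickands functions are the $A_H$ with $H$ admissible.

Weak convergence of $H$ implies uniform convergence of $A_H$, and convergence of $\alpha_H,\beta_H$ off a countable set. Since $\alpha_H$ and $\beta_H$ are affine in $H$ with values in $[0,1]$,
$$\kappa_{\varepsilon H+(1-\varepsilon)H'}\ge\varepsilon^2\kappa_H\qquad\text{for admissible }H,H'.\tag{2.1}$$

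Let $(U_1,U_2)\sim C_{A_H}$, and define the radius $R=-\log(U_1U_2)$ and the angle $T=-\log(U_2)/R$. Their law on $(0,\infty)\times(0,1)$ is
$$P_H(dr,dt)=e^{-rA_H(t)}\{r\kappa_H(t)\,dt+w(t)H(dt)\}\,dr.\tag{2.2}$$
This follows by differentiation when $H$ is smooth, see Ghoudi *et al.* [9], and by weak approximation in general.

The index $0$ refers to the true copula, and $H_0$ is its spectral measure. The true law of $T$ is
$$Q(dt)=\kappa_0A_0^{-2}\,dt+(w/A_0)\,H_0(dt).\tag{2.3}$$
In particular, $Q(0,t]\le8t$. Also, $1\le \mathrm E(R\mid T)\le4$ by (2.2).

We observe $n$ independent pairs with copula $C_{A_0}$ and continuous margins. Radii and angles are computed either from the true margins or from the ranks divided by $n+1$. In both cases their empirical law $P_n$ satisfies, almost surely,
$$P_n\to P_0\text{ weakly},\qquad \sup_nP_nr^2<\infty.\tag{2.4}$$
Up to a constant, the average log-likelihood of an admissible function $h$ is
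$$L_n(h)=P_n(\log d_h-rA_h),\qquad d_h(r,t)=r\kappa_h(t)+w(t)h(t).$$

### 2.2. The two cones

Let $B_{k,m}(t)=\binom mkt^k(1-t)^{m-k}$. By [10], each model consists of the functions $A_h$ with $h$ an admissible member of a cone $\mathcal K_m$:

1. *Full model*: $\mathcal K_m$ is the set of polynomials of degree at most $m$ that are nonnegative on $[0,1]$. We put $D=m+1$.
2. *Submodel*: $\mathcal K_m=\{\sum_kc_kB_{k,m}:c_k\ge0\}$. We put $D=\sqrt{m+1}$.

The cones increase with $m$. By Bernstein's theorem, they eventually contain any polynomial that is positive on $[0,1]$. We denote by $\hat h$ any maximizer of $L_n$ in the model of index $m=m_n$, and by $\hat A,\hat\alpha,\hat\beta,\hat\kappa,\hat d$ the associated functions.

By Lukács' theorem [18], a member of the full cone can be written as
$$h=\omega_1q_1^2+\omega_2q_2^2,\qquad \deg(\omega_iq_i^2)\le m,\tag{2.5}$$
where $(\omega_1,\omega_2)$ is $(1,w)$ for even $m$ and $(t,1-t)$ for odd $m$. For each of these weights $\omega$, the orthonormal polynomials $\pi_j$ satisfy $\sqrt w\,\omega\pi_j^2\le C$, see Nevai *et al.* [14].

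**Lemma 2.1 (Resolution).**

(i) *If $h\in\mathcal K_m$, then $\int wh'^2/h\le D^2\int h$. Hence $\int_J\sqrt w\,|h'|\le D(\int_Jh)^{1/2}(\int_0^1h)^{1/2}$ for every interval $J$.*

(ii) *There are an absolute constant $c>0$ and probability densities $p_{m,s}\in\mathcal K_m$ with the following properties as $m\to\infty$, uniformly for $s$ in compact subsets of $(0,1)$. We have $\int|t-s|p_{m,s}(t)\,dt\to0$, and eventually $p_{m,s}(t)\ge cD/\sqrt{w(s)}$ for $|t-s|\le\sqrt{w(s)}/D$.*

*Proof.* (i) The left side is subadditive and homogeneous in $h$. In the submodel, $wB_{k,m}'=(k-mt)B_{k,m}$, and integration by parts gives $\int wB_{k,m}'^2/B_{k,m}=m\int B_{k,m}$.

In the full model, let $\omega=t^a(1-t)^b$. By Jacobi's equation, $\sqrt\omega\,\pi_j$ is an eigenfunction of
$$y\mapsto-(wy')'+\Big\{\frac{a^2}{4t}+\frac{b^2}{4(1-t)}\Big\}y$$
with eigenvalue $l(l+1)$, where $l=j+(a+b)/2$. Thus $y=\sqrt{\omega_i}\,q_i$ satisfies $4\int wy'^2\le m(m+2)\int y^2$. The second assertion follows from the Cauchy–Schwarz inequality.

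(ii) In the submodel, take $(m+1)B_{\lfloor ms\rfloor,m}$ and use the local limit theorem. In the full model, write $t=\sin^2(\theta/2)$ and $s=\sin^2(\theta_s/2)$, so that $dt=\sqrt w\,d\theta$. Normalize $F_m(\theta-\theta_s)+F_m(\theta+\theta_s)$, where $F_m$ is the Fejér kernel. It satisfies $F_m(\theta)\ge4(m+1)/\pi^2$ for $|\theta|\le\pi/(m+1)$. ∎

The next lemma allows us to reweight a member of the cone, or to remove the mass that escapes to the endpoints, without raising the degree.

**Lemma 2.2 (Modification).** *Let $m\to\infty$, and let $h_n\in\mathcal K_m$ converge weakly to $H$ on $[0,1]$.*

(i) *Let $\varphi$ be a polynomial and let $M_n\to\infty$. Along a subsequence, there are $h_n^\varphi\in\mathcal K_m$ converging weakly to $\varphi^2H$, with $\sqrt{wh_n^\varphi}\ge|\varphi|\sqrt{wh_n}-M_n$.*

(ii) *There are $h_n^\circ\in\mathcal K_m$ converging weakly to $H^\circ$, with $\sqrt{h_n^\circ}-\sqrt{h_n}\to0$ locally uniformly on $(0,1)$.*

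### 2.3. The data

Call a sequence of functions $F_n(r,t)$ *tame* if the functions are uniformly bounded, vanish off a fixed compact subset of $(0,\infty)\times(0,1)$, are uniformly Lipschitz in $r$, and have total variation $O(D)$ in $t$, uniformly in $r$.

Let $\mathcal N$ be a Lebesgue null set carrying the singular part of $H_0^\circ$. Split $P_n=P_n^a+P_n^s$ and $P_0=P^a+P^s$ according to whether the angle computed from the true margins lies outside or inside $\mathcal N$.

**Lemma 2.3 (Equidistribution).** *Let $D=o(n)$. With known margins or with ranks, the following holds almost surely: $P_n^a\to P^a$ and $P_n^s\to P^s$ weakly, and $(P_n^a-P^a)F_n\to0$ for every tame sequence.*

## 3. The characterization

### 3.1. A comparison theorem

The likelihood treats an observation in one of two ways. If the model can place a high spike at its angle at almost no cost, the observation acts as an atom. Otherwise it acts through a density. The following theorem makes this precise.

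**Theorem 3.1 (Comparison).** *Fix data satisfying (2.4), and a subsequence along which $m\to\infty$ and $\hat h\to H$ weakly. Let $h$ be the density of the absolutely continuous part of $H$. Let $P_n=P_n^a+P_n^s$ be any splitting with weak limits $P^a,P^s$, where $P^a$ is absolutely continuous, such that:*

(E) *$(P_n^a-P^a)F_n\to0$ for every tame sequence;*

(S) *there are $p_n\in\mathcal K_m$ with $\int p_n\to0$ and $P_n^s(p_n\le M)\to0$ for every $M$.*

*Let $\rho:[0,1]\to[0,\infty]$ and $g\ge0$ be Borel functions such that $H'=\rho H+g$ is admissible. Then*
$$\int\log\rho\,dP^s+\int\log\frac{r\kappa_{H'}+wg}{r\kappa_H+wh}\,dP^a\le\int r(A_{H'}-A_H)\,dP_0,\tag{3.1}$$
*provided that the numerator is positive $P^a$-a.e. and both integrands on the left have integrable negative parts.*

*Proof.* Fix $\varepsilon\in(0,1/4)$ and write $\log_\varepsilon x=\log(x\vee\varepsilon^2)$. Suppose first that $\rho=\varphi^2$ for a polynomial $\varphi$, that $g$ is a positive polynomial, and only that the moments of $H'$ are less than $1+\varepsilon$. Choose $M_n\to\infty$ so slowly that $P_n^s(wp_n\le M_n^3)\to0$. With $\hat h^\varphi$ from Lemma 2.2(i), put
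$$\tilde h=\varepsilon\hat h+(1-2\varepsilon)(\hat h^\varphi+g+p_n).$$
This converges weakly to $H_\varepsilon=\varepsilon H+(1-2\varepsilon)H'$. For large $n$, it equals $\varepsilon\hat h$ plus $1-\varepsilon$ times an admissible member of $\mathcal K_m$. So it belongs to the model, and $\tilde d\ge\varepsilon^2\hat d$ by (2.1). (Bounding a likelihood ratio by mixing is a device of Pfanzagl [16].) Maximality gives
$$\limsup P_n\log(\tilde d/\hat d)\le\int r(A_{H_\varepsilon}-A_H)\,dP_0.$$

Consider $P_n^s$. Lemma 2.2(i) gives $w\hat h^\varphi\ge(1-\varepsilon)\varphi^2w\hat h-M_n^2/\varepsilon$. Outside a set of vanishing $P_n^s$-measure we have $wp_n\ge M_n^2/\varepsilon+r\varphi^2$, and therefore
$$\tilde d\ge(1-3\varepsilon)\varphi^2(r+w\hat h)\ge(1-3\varepsilon)\rho\hat d.$$
Hence $\liminf P_n^s\log(\tilde d/\hat d)\ge P^s\log_\varepsilon\{(1-3\varepsilon)\rho\}$.

Consider $P_n^a$. Let $\eta>0$, and let $0\le\chi\le1$ be Lipschitz with compact support. Then $\log(\tilde d/\hat d)\ge2\log\varepsilon+F_n$, where
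$$F_n=\chi\log^+\frac{r\tilde\kappa+(1-2\varepsilon)wg}{\varepsilon^2(r\hat\kappa+w\hat h+\eta)}.$$
This sequence is tame by Lemma 2.1(i), so we may integrate it against $P^a$ instead. We may then replace $\tilde\kappa$ and $\hat\kappa$ by their limits, by dominated convergence.

The result is a convex nonincreasing function of $w\hat h$, which vanishes when $w\hat h$ exceeds some constant $M$. Every weak-* limit of $w\hat h\wedge M$ is at most $wh$. By weak lower semicontinuity of convex integrals, we get a lower bound on replacing $\hat h$ by $h$. Letting $\eta\downarrow0$ and $\chi\uparrow1$ yields
$$P^s\log_\varepsilon\{(1-3\varepsilon)\rho\}+P^a\log_\varepsilon\frac{r\kappa_{H_\varepsilon}+(1-2\varepsilon)wg}{r\kappa_H+wh}\le\int r(A_{H_\varepsilon}-A_H)\,dP_0.\tag{3.2}$$

For general $\rho$ and $g$, choose polynomials $\varphi_j$ with $\varphi_j^2\to\rho$ in $L^1(H)$ and $P^s$-a.e. Choose also positive polynomials $g_j\to g$ in $L^1$ and a.e. Fatou's lemma extends (3.2) to $\rho$ and $g$. Finally, use $\kappa_{H_\varepsilon}\ge(1-2\varepsilon)^2\kappa_{H'}$ and let $\varepsilon\to0$. ∎

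### 3.2. Overfitting

When every observation acts as an atom, the limit will turn out to solve the following problem. Let $\Phi(s)=\mathrm E\{R\,G(T,s)\}$. We look for an admissible measure $H^*$ on $(0,1)$, and numbers $\lambda_0,\lambda_1\ge0$, such that
$$\psi:=\lambda_0(1-s)+\lambda_1s-\Phi\ge0,\qquad\psi H^*=Q,\qquad\int\{\lambda_0(1-s)+\lambda_1s\}\,dH^*=\lambda_0+\lambda_1.\tag{3.3}$$

**Proposition 3.2.** *At most one measure $H^*$ solves (3.3). For a solution, $\psi>0$ on $(0,1)$, so that $H^*=Q/\psi$. If $A_0\ne V$, then $A_{H^*}\ne A_0$.*

*Proof.* The function $\psi$ is convex, with $\psi''=\mathrm E(R\mid T=\cdot)\,Q\le4\psi H^*$. Suppose that $\psi(s_0)=0$ at an interior point. Then $\psi''$ has no atom at $s_0$, so $\psi'(s_0)=0$ and $\psi(s)\le8|s-s_0|\psi(s)$. This forces $\psi=0$ near $s_0$, hence everywhere, which is impossible.

Let $(H_1,\psi_1)$ and $(H_2,\psi_2)$ be two solutions. Admissibility of $H_2$ and (3.3) give $\int\Phi\,d(H_2-H_1)\le1-\int(\psi_1/\psi_2)\,dQ$. Adding the symmetric inequality gives $\int(\psi_1/\psi_2+\psi_2/\psi_1)\,dQ\le2$. So $\psi_1=\psi_2$ $Q$-a.e., and $H_1=H_2$.

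Now suppose that $A_0\ne V$ and $H^*=H_0^\circ$. Let $[t_0,t_1]$ be the convex hull of the support of $H_0$. Then $t_0<1/2<t_1$, $A_0(t_0)=1-t_0$, $A_0(t_1)=t_1$, and $\kappa_0>0$ on $(t_0,t_1)$. By (2.3),
$$(\psi-w/A_0)\,H_0^\circ=\kappa_0A_0^{-2}\,dt.\tag{3.4}$$
Hence $\psi\ge w/A_0$ on $[t_0,t_1]$.

Suppose that this inequality is strict at $t_0$. Then $H_0$ has no atom at $t_0$. This follows from (3.4) if $t_0>0$, and from $\lambda_0>0$ and the last condition in (3.3) if $t_0=0$. Near $t_0$, (3.4) now gives $\beta_0(t)\le H_0[t_0,t]\le C\int_{t_0}^t\beta_0$. By Gronwall's lemma, $\beta_0$ vanishes near $t_0$, a contradiction. Thus $\psi(t_0)=t_0$, and likewise $\psi(t_1)=1-t_1$.

Let $l<1/2$ be the height at $1/2$ of the chord from $(t_0,t_0)$ to $(t_1,1-t_1)$. Convexity gives $\psi(1/2)\le l$ and $A_0(1/2)\le1-l$. So $1/4\le\psi(1/2)A_0(1/2)\le l(1-l)<1/4$, which is absurd. ∎

Overfitting begins at the endpoints, where the spikes of Lemma 2.1 are narrowest. For this reason, an arbitrarily small positive value of $D/n$ already does harm.

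**Proposition 3.3.** *Suppose that $A_0'(0)>-1$ or $A_0'(1)<1$, and fix data satisfying (2.4). Then $\hat A$ does not converge to $A_0$ along any subsequence on which $D\ge\gamma n$, with $\gamma>0$.*

*Proof.* Suppose that it does. We may assume that $\hat h$ converges weakly and, by symmetry, that $\mu_0=H_0\{0\}>0$. Fix a small $\delta>0$ and let $J=[\delta,2\delta]$.

Divide $J$ into cells of a common length $\Delta\in[\sqrt\delta/(4D),\sqrt\delta/(2D)]$. For each cell $I$ containing an observed angle, let $M_I=1+\max_Iw\hat h$, and let $p_I=p_{m,s}$ for some $s\in I$. Put $p=C\delta^{-1}\sum_I\Delta M_Ip_I$. If the absolute constant $C$ is large enough, then $wp\ge M_I$ on $I$. So $wp\ge\hat d$ at every observation in the set $B=(0,1)\times(\delta,2\delta)$. Moreover,
$$\sum_I\Delta M_I\le\Delta nP_n(t\in J)+\int_Jw\hat h+\Delta\int_J|(w\hat h)'|.$$
By Lemma 2.1(i) and $Q(J)\le16\delta$,
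$$\limsup\int p\le\mu:=C'\{\sqrt\delta/\gamma+H_0(J)^{1/2}\},$$
and $\mu\to0$ as $\delta\to0$.

Let $\xi=4\delta\mu$. With $\hat h^\circ$ from Lemma 2.2(ii), put
$$\tilde h=(1-\xi)(\hat h+\hat h^\circ)/2+p.$$
The moments of $(1-\xi)\hat h^\circ/2+p$ are asymptotically at most $1/2$ and $(1-\mu_0)/2+\mu$. For small $\delta$, both are less than $(1+\xi)/2$. So $\tilde h$ belongs to the model, and $\tilde d\ge\hat d/9$ by (2.1).

Since $\int w|\hat h^\circ-\hat h|\to0$, we have $\tilde A\le\hat A+\xi+o(1)$. On each compact subset of $(0,1)$ and for large $n$, we also have
$$\tilde\alpha\ge(1-\xi)\hat\alpha+\frac\xi4,\qquad\tilde\beta\ge(1-\xi)\hat\beta+\frac\xi4-\mu1_{\{t<3\delta\}},\qquad\tilde h\ge(1-\xi)^2\hat h+p-o(1),$$
and $(1-\xi)\hat\beta\ge\mu_0/2$. The term $r\xi^2/16$ in $r\tilde\kappa$ absorbs the $o(1)$. So on each compact subset of $(0,\infty)\times(0,1)$, eventually
$$\tilde d\ge(1-\xi)^2\{1-(2\mu/\mu_0)1_{\{t<3\delta\}}\}(\hat d+wp).$$
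Using $\tilde d\ge\hat d/9$ outside the compact set, and letting the set grow, we obtain
$$\liminf\{L_n(\tilde h)-L_n(\hat h)\}\ge P_0(B)\log2-C''\delta\mu/\mu_0.$$
By (2.2), $P_0(B)\ge c\mu_0\delta$. The right side is therefore positive for small $\delta$, which contradicts maximality. ∎

### 3.3. The consistent degrees

Over all of $\mathcal A$, the likelihood is unbounded. In view of (2.2), the *unrestricted estimator*, in the sense of Kiefer and Wolfowitz [11], is $A_{\hat H}$, where $\hat H$ maximizes $P_n\{\log H(\{t\})-rA_H(t)\}$ over the admissible measures. We can now state the main theorem.

**Theorem 3.4 (Characterization).** *Let $A_0\in\mathcal A$ be arbitrary. In either model, with known margins or with ranks, the following statements hold almost surely.*

(i) *If $m\to\infty$ and $D/n\to0$, then $\|\hat A-A_0\|\to0$.*

(ii) *If $A_0'(0)>-1$ or $A_0'(1)<1$, then $\liminf\|\hat A-A_0\|>0$ along every subsequence on which $D/n$ is bounded away from zero.*

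(iii) *Problem (3.3) has a solution $H^*$. If $D/n\to\infty$, then $\hat A\to A_{H^*}$ uniformly, and the unrestricted estimator has the same limit. This limit differs from $A_0$ whenever $A_0\ne V$.*

*Consequently, $\hat A$ is consistent for every $A_0\in\mathcal A$ if and only if $m\to\infty$ with $m=o(n)$ in the full model, or with $m=o(n^2)$ in the submodel.*

*Proof.* Part (ii) is Proposition 3.3. For the other parts, it suffices to identify $A_H$ for each weak limit point $H$ of $\hat h$.

(i) Use the splitting of Lemma 2.3, which gives (E). Since $\mathcal N$ is a null set, there are positive polynomials $q_j$ with $\int q_j<1/j$ and $P^s(q_j\le j)<1/j$. Letting $j$ grow slowly with $n$ gives (S).

Let $g$ be the density of the absolutely continuous part of $H_0$. Let $\rho=0$ off $\mathcal N$. On $\mathcal N$, let $\rho=dH_0/dH$, with the value $\infty$ on an $H$-null set carrying the part of $H_0$ that is singular to $H$. Then $H'\le H_0$, so $\kappa_{H'}\ge\kappa_0$. By (2.2), both integrands in (3.1) are at least $\log(dP_0/dP_H)+r(A_0-A_H)$, whose negative part is $P_0$-integrable. Hence the Kullback–Leibler divergence satisfies
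$$\mathrm{KL}(P_0,P_H)\le\int r(A_{H'}-A_0)\,dP_0.$$
The right side is finite, so $P_0\ll P_H$. But then $H'=H_0^\circ$, and the right side is zero. Thus $A_H=A_0$.

(iii) Take $P_n^s=P_n$. Condition (S) holds with $p_n=(nD)^{-1/2}\sum p_{m,T_i}$, where the sum is over the angles in a compact interval growing slowly to $(0,1)$. By (3.1), the pair $(\rho,g)=(1,0)$ maximizes the concave functional
$$\int\log\rho\,dQ+\int\Phi\,d(\rho H^\circ+g)$$
over the bounded pairs with $\inf\rho>0$, $g\ge0$ and $\rho H^\circ+g$ admissible.

The two constraints are strict at $(1/2,0)$. So there are Lagrange multipliers $\lambda_0,\lambda_1\ge0$, satisfying the last condition in (3.3), for which $(1,0)$ maximizes $\int\log\rho\,dQ-\int\psi\,d(\rho H^\circ+g)$. Varying $g$ gives $\psi\ge0$, and varying $\rho$ gives $Q=\psi H^\circ$. Proposition 3.2 now applies.

For the unrestricted estimator, the competitor $\varepsilon\hat H+(1-2\varepsilon)(\varphi^2\hat H+g)$ gives (3.2) with $P^a=0$ directly. The rest of the argument is unchanged.

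Finally, $m\to\infty$ is necessary because each model is a closed proper subset of $\mathcal A$. ∎

**Example (Independence).** If $A_0=1$, then $Q$ is uniform and $\Phi=w$. The measure $H^*$ has density $1/\{c^2+(s-1/2)^2\}$, where $2c\tan c=1$, so that $c\approx0.653$. The fitted tail dependence coefficient tends to
$$2\{1-A_{H^*}(1/2)\}=1-\log\{1+1/(4c^2)\}\approx0.54,$$
although its true value is $0$.

## 4. On the quality of the estimators

In this section the margins are known and $A_0$ is *regular*. This means that $h_0=A_0''$ is positive and infinitely differentiable on $[0,1]$, with $A_0'(0)>-1$ and $A_0'(1)<1$. Then $\alpha_0$ and $\beta_0$ are bounded away from zero, and $d_0\asymp r+w$. We assume $n^c\le D\le n^{1-c}$ for some $c\in(0,0.01]$, and put $\epsilon=\sqrt{D/n}$.

We write $X\lesssim Y$ for an inequality up to a constant. We write $X\prec Y$ if, for each $\gamma>0$, $X\le n^\gamma Y$ with probability tending to one, uniformly in all auxiliary parameters. Errors of order $n^{-10}$ are called *negligible* and are omitted from the formulas.

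### 4.1. The information

For functions $a,b$ vanishing at $0$ and $1$, put $\dot\alpha_a=a-ta'$, $\dot\beta_a=a+(1-t)a'$ and
$$u_a=\frac{r(\beta_0\dot\alpha_a+\alpha_0\dot\beta_a)+wa''}{d_0},\qquad v_{a,b}=\frac{r(\dot\alpha_a\dot\beta_b+\dot\alpha_b\dot\beta_a)}{d_0}.$$
The score in the direction $a$ is $\ell_a=u_a-ra$. Differentiating the total mass of (2.2) gives
$$P_0\ell_a=0,\qquad I(a,b):=P_0\ell_a\ell_b=P_0(u_au_b-v_{a,b}).$$
Let $L=\log(1/w)$. Let $\mathbb D$ be the space of functions $a$ that vanish at $0$ and $1$ and satisfy $\int Lw^2a''^2<\infty$. Polynomials are dense in $\mathbb D$, and these identities extend to it. As in Shen [17], we work with Riesz representers.

**Lemma 4.1.** *The form $I$ makes $\mathbb D$ a Hilbert space, with $I(a,a)\asymp\int Lw^2a''^2$. For $x\in[0,1]$, there is $a_x\in\mathbb D$ with $I(a_x,a)=a(x)$ for all $a\in\mathbb D$. We have $a_x=\int_0^x\dot a_s\,ds$, where $I(\dot a_s,\dot a_s)\lesssim1/w(s)$. For every $\gamma>0$, uniformly in $x$,*
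$$|a_x''|\lesssim w^{-1-\gamma},\qquad|a_x'''|\lesssim w^{-2-\gamma}.$$

Thus $\ell_{a_x}$ is the efficient influence function for $A(x)$, in the sense of van der Vaart [20], Section 25.3.

From now on, $a=\hat A-A_0$. We put
$$y=\hat d/d_0-1=u_a+v_{a,a}/2,\qquad\bar y=y\wedge2.$$
Since $a''\ge-C$, Taylor's formula gives, for any $S\in[\|a\|,1]$,
$$|a'|\lesssim1\wedge(\sqrt S+S/w),\qquad|v_{a,a}|\lesssim S,\qquad\int_{\{w\le u\}}w|a''|\lesssim S+u^2.\tag{4.1}$$
Next, $\int e^{-rA_0}d_0|y|\,dr\asymp|\hat\kappa-\kappa_0|+w|a''|$ and $\int(|a|+|a'|)\lesssim\int w|a''|$. Integrating by parts in the identity
$$\dot\alpha_a\dot\beta_b+\dot\alpha_b\dot\beta_a=2ab+(1-2t)(ab)'-2wa'b',$$
we therefore get
$$|P_0v_{a,b}|\lesssim\|b\|\,P_0|y|,\qquad P_0|v_{a,a}|\lesssim\|a\|\,P_0|y|.\tag{4.2}$$

Call a family of functions $F$ *moderate* if $|F|\lesssim1+r$, and $F(r,t)$ is a given function of $(r,t)$ and of the values at $t$ of $h,\alpha_h,\beta_h$, for a bounded number of admissible $h\in\mathcal K_m$, with Lipschitz constant at most $(1+r)n^C$ in these values.

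**Lemma 4.2.**

(i) *Up to an error smaller than any power of $1/n$, an admissible $h\in\mathcal K_m$ is a polynomial of degree at most $D\log n$. On $[0,u]$ or $[1-u,1]$, the degree can be reduced to $(1+D\sqrt u)\log^2n$.*

(ii) *Up to a negligible error, $h_0$ is a member $h^0$ of $\mathcal K_m$. In the submodel, the coefficients $c_k^0$ of $h^0$ lie between two positive constants.*

(iii) *We have $\|a\|\prec\epsilon$ and $P_0(y^2\wedge|y|)\prec\epsilon^2$.*

(iv) *Let $\varphi=1$ and $\nu=\epsilon^2$. Alternatively, let $\varphi=\lambda+\tau/(\tau+w)$ and $\nu=\epsilon^2(\lambda+\sqrt\tau)+1/n$, with $\lambda,\tau\in[1/n,1]$. For fixed $\eta>0$, uniformly over at most $n$ such weights and moderate families,*
$$|(P_n-P_0)\varphi F|-\eta P_0\varphi F^2\prec\nu.$$

### 4.2. A local inequality

The function $a_x''$ may be unbounded at the endpoints, where $\hat h$ may vanish. To move in the direction $a_x$, we must therefore also pull $\hat h$ towards $h_0$. In the submodel, this can be done mainly near the endpoints, at a much lower cost.

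Let $S$ be the smallest power of $2$ exceeding $\|a\|\vee n^{-1/2}$. Let $\tau=n^\theta\sqrt S$, with $0<\theta\le c/2$. We consider two cases:

1. *Global case*: either model, $D\le n^{1/4-c}$ and $\varphi=1$.
2. *Local case*: the submodel, $n^{0.22}\le D\le n^{3/8-c}$ and $\varphi=\lambda+\tau/(\tau+w)$, with $\lambda=n^{0.1}\tau$.

**Proposition 4.3.** *Let $b\in\mathbb D$ be a polynomial of degree at most $m+2$ with $|b''|\prec\sqrt S/(\tau+w)$. In the submodel, assume the same bound, at $t=k/m$, for the $k$th Bernstein coefficient of $b''$. Put $\mathcal E=P_0\{\varphi(y^2\wedge|y|)\}$. In both cases, for some constant $c_1>0$,*
$$P_n\ell_b-I(a,b)+c_1\mathcal E\prec S^2/\tau.$$

*Proof.* Note that $|b|+|b'|\prec\sqrt S$, so that $b$, $b'$ and $b''$ are all $o(\varphi)$.

*Step 1: a feasible direction.* In the global case, define $e\in\mathbb D$ by $e''=h^0-\hat h+b''$, and let $\hat\varphi=1$. In the local case, write $\hat h=\sum\hat c_kB_{k,m}$ and $\varphi_k=\varphi(k/m)$, and define
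$$e''=\sum_k\varphi_k(c_k^0-\hat c_k)B_{k,m}+b'',\qquad\hat\varphi=\frac{\sum_k\varphi_k\hat c_kB_{k,m}+n^{-10}\varphi}{\hat h+n^{-10}}.$$
The residuals
$$\rho_1=\dot\alpha_{e-b}+\hat\varphi\dot\alpha_a,\qquad\rho_2=\dot\beta_{e-b}+\hat\varphi\dot\beta_a,\qquad\rho_3=(e-b)''+\hat\varphi a''$$
are negligible in the global case, where we put $\zeta=0$ and $\varrho=S$. In the local case, put
$$\zeta=\frac{\tau}{D(\tau+w)^{3/2}},\qquad\varrho=S+\frac{S\tau}{(\tau+w)^2}+\zeta\,(\tau+w+|a'|).$$
We claim that
$$|\hat\varphi-\varphi|+|\rho_3|\prec\zeta,\qquad|\rho_1|+|\rho_2|\prec\varrho,\qquad\|e-b\|\prec\inf\varrho.\tag{4.3}$$

Indeed, $B_{k,m}(t)$ is smaller than any power of $1/n$ unless $|k/m-t|\le D^{-1}\sqrt{\tau+w}\,\log^2n$, which is $o(\tau+w)$. This gives the first bound, and also $|(e-b)''+\varphi a''|\prec\zeta(\hat h+h_0)$.

If $(e-b)''$ were exactly $-\varphi a''$ and $\hat\varphi$ were $\varphi$, we would have
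$$\rho_1(t)=\int_0^t\varphi'\dot\alpha_a=-t\varphi'a+\int_0^t(2\varphi'+s\varphi'')a\,ds.$$
This is $O(S)$ for $t\le1/2$, and $O\{S+S\tau/(\tau+w)^2\}$ for $t\ge1/2$. To bound the correction, sum over dyadic ranges of $w$. By (4.1), $\hat h+h_0$ has mass $O(u)$ on $\{u\le w\le2u\}$ when $u\ge\tau$, and $\int_{\{w\le\tau\}}w\hat h\lesssim\tau^2$. Its mass on $[1-\tau,t]$ is $O(\tau+|a'(t)|)$. The correction is thus $\prec\tau/D$ for $t\le1/2$, and $\prec\zeta(\tau+w+|a'|)$ for $t\ge1/2$. The residual $\rho_2$ is symmetric, and $e-b=(1-t)\rho_1+t\rho_2-\hat\varphi a$. This proves (4.3).

The ratios $\zeta/\varphi$ and $\varrho/\varphi$ are bounded by a negative power of $n$. By Lemma 4.2 and Markov's polynomial inequality, $|a'|\prec SD^2$. Together with (4.1), this gives $|a'|\prec\sqrt S+S(D^2\wedge w^{-1})$. In the local case, we obtain
$$\int\frac{\varrho^2}\varphi+\nu\prec\frac{S^2}\tau+\frac{\tau^2}{\lambda D^2}+\epsilon^2(\lambda+\sqrt\tau)\prec\frac{S^2}\tau.\tag{4.4}$$
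For the last step, note that $S^2/\tau=n^{-\theta}S^{3/2}$. Since $S\ge n^{-1/2}$, the other three terms are at most $n^{\theta-0.04}S^{3/2}$, $n^{\theta-0.025}S^{3/2}$ and $n^{\theta/2-c}S^{3/2}$. In the global case, $\nu\le n^{-c}S^{3/2}$, so the conclusion of (4.4) holds as well.

For small $\eta>0$, the function $\hat h+\eta e''$ lies in $\mathcal K_m$. It is also admissible. Indeed, the constraints are $\hat\beta(0)\ge0$ and $\hat\alpha(1)\ge0$. If the first is active, then $\dot\beta_e(0)=\varphi(0)\{\beta_0(0)+o(1)\}>0$, and the second is similar.

*Step 2: the score inequality.* Define $\xi$ by $\hat\varphi(\xi-y)=u_e+v_{a,e}$. Then $\hat\varphi\xi=u_b+g$, where
$$g=v_{a,b}-\hat\varphi v_{a,a}/2+\{r(\hat\beta\rho_1+\hat\alpha\rho_2)+w\rho_3\}/d_0.$$
We have $\|g/\varphi\|\to0$ and $\|\xi\|\to0$. By (4.1), $\int a'^2\lesssim S$, so (4.3) and (4.4) give $P_0(g^2/\varphi)\prec S^2/\tau$.

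The derivative of $L_n$ at $\hat h$ in the direction $e''$ is nonpositive. Since $1/(1+y)\ge1-\bar y+\bar y^2/4$,
$$0\ge P_n\Big\{\hat\varphi\Big(\frac{1+\xi}{1+y}-1\Big)-re\Big\}\ge P_n\Xi,\qquad\Xi=\hat\varphi\{\xi-(1+\xi)\bar y+\bar y^2/8\}-re.\tag{4.5}$$

*Step 3: the mean.* Using $P_0\ell_e=0$, we find
$$P_0\Xi=-I(a,b)+P_0\hat\varphi\{(1+\xi)(y-\bar y)+\bar y^2/8\}+P_0(v_{a,e-b}-u_bv_{a,a}/2-gy).$$
The middle term is at least $3c_1\mathcal E$ for some $c_1>0$. By (4.2) and (4.3), the last term is at most $P_0(n^\gamma\varrho+|g|)|y|$ in absolute value, for any $\gamma>0$. If $|z|\le c_1\varphi$, then
$$|zy|\le c_1\varphi(y^2\wedge|y|)+z^2/(c_1\varphi).$$
Taking $z=n^\gamma\varrho+|g|$, we conclude that $2c_1\mathcal E-I(a,b)-P_0\Xi\prec S^2/\tau$.

*Step 4: the sampling error.* For each of the $O(\log n)$ values of $S$, the function $F=(\Xi-\ell_b)/\varphi$ belongs to a moderate family. It satisfies
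$$P_0\varphi F^2\lesssim\mathcal E+P_0(g^2/\varphi)+\|e-b\|^2\int\varphi^{-1}.$$
By Lemma 4.2(iv), $|(P_n-P_0)(\Xi-\ell_b)|-c_1\mathcal E\prec S^2/\tau$. Combining this with Step 3 and (4.5) completes the proof. ∎

### 4.3. The root-$n$ threshold

**Theorem 4.4 (Efficiency).** *Let the margins be known, let $A_0$ be regular, and let $n^c\le D\le n^{1-c}$.*

(i) *Suppose that $D\le n^{3/8-c}$ in the submodel, or that $D\le n^{1/4-c}$ in the full model. Then*
$$\sup_x|\hat A(x)-A_0(x)-P_n\ell_{a_x}|=o_P(n^{-1/2}).$$
*Moreover, $\sqrt n(\hat A-A_0)$ converges weakly in $C[0,1]$ to a centered Gaussian process with covariance $I(a_x,a_{x'})$.*

(ii) *In either model, if $D\ge n^{3/8}$, then $(D/n)^{4/5}\prec\|\hat A-A_0\|$. In particular, if $D\ge n^{3/8+c}$, then $\sqrt n\,\|\hat A-A_0\|\to\infty$ in probability.*

*Proof.* (i) Take $\theta=c/6$. Modify $a_x''$ by holding it constant within distance $\tau\vee D^{-2}$ of each endpoint. In the submodel, let $b_x''$ be the Bernstein approximation of order $m$ of this function. In the full model, use the order $m'=\lfloor D^2/\log^4n\rfloor$, and then reduce the degree to $m$ by Lemma 4.2(i).

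By Lemma 4.1, Proposition 4.3 applies to $b=\pm\sqrt S\,b_x$. It gives
$$|P_n\ell_{b_x}-I(a,b_x)|\prec n^{-\theta}S.\tag{4.6}$$
Applying it again, with $b=0$ and with $3\theta$ in place of $\theta$, gives $P_0\{1_{\{w\le\tau\}}(y^2\wedge|y|)\}\prec n^{-3\theta}S^{3/2}$. By the Cauchy–Schwarz inequality,
$$P_0(1_{\{w\le\tau\}}|y|)\prec n^{-\theta}S.\tag{4.7}$$

Let $q=a_x-b_x$. Lemma 4.1 and the concentration of the binomial law give, for each $\gamma>0$,
$$|q|+|q'|+w|q''|\prec w^{-\gamma}\chi,\qquad\chi=1_{\{w\le\tau\}}+\tau+1\wedge(D\sqrt w)^{-1},$$
and $\|q\|\prec\tau+1/D$. Now $I(a,q)=P_0(yu_q-v_{a,a}u_q/2-v_{a,q})$. By (4.1), (4.2), (4.7) and Lemma 4.2(iii),
$$|I(a,q)|\prec P_0\chi|y|+(S+\epsilon)(\tau+1/D)\prec n^{-\theta}S+\epsilon(\tau+1/D)+\epsilon^2\prec n^{-\theta}S.$$
With (4.6), this shows that $|a(x)-P_n\ell_{b_x}|\prec n^{-\theta}S$.

Next, $\sup_x|P_n\ell_q|=o_P(n^{-1/2})$. To see this, note that with probability tending to one, all observations satisfy $r+w\ge n^{-2/5}$, $w\ge n^{-2}$ and $r\le\log^2n$. On this set $|\ell_q|\prec n^{2/5}$, and its complement contributes $\prec n^{-4/5}$ to $P_0|\ell_q|$. Also, $P_0\ell_q^2\prec\tau+D^{-2}$. Bernstein's inequality then gives the claim for all values of $S$ and for $x$ in any grid of polynomial size. By Lemma 4.1, $x\mapsto a_x$ is Hölder continuous in $\mathbb D$. Interpolating with the bound on $a_x'''$ extends the claim to all $x$.

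Finally, if $\Pi$ is an orthogonal projection of finite rank in $\mathbb D$, then
$$\mathrm E\sup_x\sqrt n\,|P_n\ell_{a_x-\Pi a_x}|\le\int_0^1I(\dot a_s-\Pi\dot a_s,\dot a_s-\Pi\dot a_s)^{1/2}ds.$$
This tends to zero as $\Pi$ increases to the identity. So the finite-dimensional central limit theorem gives the weak convergence of $\sqrt nP_n\ell_{a_x}$. It follows that $S\le O_P(n^{-1/2})+o_P(S)$. Hence $S=O_P(n^{-1/2})$, and (i) is proved.

(ii) Fix a small $\theta>0$, and now let $\tau=n^{-\theta}\epsilon^{4/5}$, so that $\epsilon\le\tau$. We show that the event $\|a\|\le\tau^2$ has probability tending to zero. On this event, (4.1) holds with $S=\tau^2$.

Let $\Delta=\sqrt{\tau/m'}$ and $N=n\Delta$. Then $N\to\infty$ and, up to logarithmic factors, $N^{-1/2}=n^{5\theta/4}\tau$. Fill $[\tau,2\tau]$ with disjoint intervals $J$ of length $\Delta\log^2n$. Up to logarithmic factors, there are $D\sqrt\tau$ of them.

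For each $J$, let $b''=c_0(m'+1)B_{k,m'}$, where $k/m'$ is nearest to the center of $J$ and $c_0$ is a small constant. This function is negligible off $J$. Up to a negligible error, $A_0+b$ belongs to the model. The first inequality in (4.5) therefore holds with $\hat\varphi=1$, $e=b-a$ and
$$\xi=u_b+v_{a,b}-v_{a,a}/2=:wb''/d_0+\xi_1.$$
Here $|\xi_1|\le1/2$ and $|\xi_1|\lesssim\tau+1_{\{t\le2\tau\}}$. Replace $wb''/d_0$ by the smaller function $\xi_2=1_{\{r\ge N^{-1/2}\}}wb''/d_0$, and use $1/(1+y)\ge1-\bar y$. We get
$$P_n(\xi_2+\ell_b-wb''/d_0)\le P_n(v_{a,a}/2-v_{a,b})+P_n(\bar y-ra)+P_n\xi_1\bar y+P_n\xi_2\bar y.\tag{4.8}$$

The left side has mean $O(\tau N^{-1/2})$. The term $P_n\xi_2$ has standard deviation of order $\tau\sqrt{\log N/N}$, and each of its summands is $O(\tau N^{-1/2})$. The remaining term has standard deviation $O(\sqrt{\tau/n})=o(\tau N^{-1/2})$. By Lindeberg's theorem, the standardized left sides for any two intervals are asymptotically independent and normal. By Chebyshev's inequality, with probability tending to one, the left side exceeds $\tau N^{-1/2}$ for at least a quarter of the intervals.

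We now bound the right side. By (4.1), $|v_{a,a}|+|v_{a,b}|\lesssim\tau^2$ and $P_0(1_{\{t\le2\tau\}}|y|)\prec\tau^2$. Also $P_0(\bar y-ra)\le P_0v_{a,a}/2$. By Lemma 4.2(iii) and (iv), the first three terms are $\prec\tau^2+\tau\epsilon+\epsilon^2\lesssim\tau^2$.

For the last term, (4.1) gives $\int_{\tau/2}^{4\tau}\hat h\lesssim\tau$. Apply Lemma 4.2(i), and then Lemma 2.1(i) for the full cone, rescaled to $[\tau/2,4\tau]$. This shows that $\sum_J\max_J\hat h\prec D\sqrt\tau$. So for all but a vanishing proportion of the intervals, $\max_J\hat h\prec1$, and then $y\prec\tau(1+1/r)$ on $J$. Since $P_0\{\xi_2(1+1/r)\}\prec\tau$, Markov's inequality gives $P_n\xi_2\bar y\prec\tau^2$ for all but a vanishing proportion of the intervals.

For some interval, (4.8) thus requires $\tau N^{-1/2}\le n^\theta\tau^2$. This is false for large $n$. ∎

**Remark (Comparison with the CFG estimator).** In case (i), the asymptotic variance of $\hat A(x)$ is strictly smaller than that of the CFG estimator at every $x\in(0,1)$, for any weights in the endpoint correction. Indeed, the CFG estimator is built on a moment identity valid for all $A$. Its influence function $\phi$ therefore satisfies $P_0\phi\ell_b=b(x)$ for all $b\in\mathbb D$, which gives
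$$P_0\phi^2=I(a_x,a_x)+P_0(\phi-\ell_{a_x})^2.$$
Now $\phi$ is a multiple of $\log r$ plus a function of $t$. On the other hand, $\ell_{a_x}/r\to-a_x(t)$ as $r\to\infty$, and $a_x(x)=I(a_x,a_x)>0$. So the last term is positive.

## 5. Concluding remarks and comments

### Comparing the two models

The two models have the same number of parameters, but their behavior is governed by $D$. The submodel of index $m$ overfits like the full model of index $\sqrt m$, which agrees with the simulations in [10]. In terms of $m$, the results are as follows. The last two rows assume known margins and a regular $A_0$.

| | Full model | Submodel |
|---|---|---|
| Consistent on $\mathcal A$ (given $m\to\infty$) | iff $m=o(n)$ | iff $m=o(n^2)$ |
| Efficient | $n^c\le m\le n^{1/4-c}$ | $n^c\le m\le n^{3/4-c}$ |
| Consistent, but slower than root-$n$ | $n^{3/8+c}\le m\le n^{1-c}$ | $n^{3/4+c}\le m\le n^{2-c}$ |

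We have not determined whether the full model remains efficient up to the exponent $3/8$. We also leave open the limit law of the rank-based estimator, and the case where $D/n$ has a finite positive limit and $H_0$ has no mass at the endpoints.

### Higher dimensions

The failure of the unrestricted estimator is not confined to dimension two. Let $X_1,\dots,X_n$ be independent vectors in $\mathbb R^d$ with survival function $e^{-\Lambda_{H_0}(x)}$, where $\Lambda_H(x)=\int\max_k(x_ks_k)\,H(ds)$. Here $H$ is a measure on the simplex with $\int s_k\,dH=1$ for all $k$. Let $W_i$ be the point of the simplex proportional to $1/X_i$, and let $Q$ be its law. The unrestricted estimator $\hat H$ maximizes $\sum_i[\log H\{W_i\}-\Lambda_H(X_i)]$.

**Proposition 5.1.** *If $d\ge2$ and the copula has full support, then, almost surely, no subsequence of $\hat H$ converges weakly to $H_0$.*

*Proof.* Lagrange's rule shows that the empirical law of the $W_i$ is $\psi_n\hat H$, where
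$$\psi_n(s)=n^{-1}\sum_i\max_k(X_{ik}s_k)+\sum_k\lambda_ks_k\ge0.$$
Evaluation at the vertices bounds each $\lambda_k$ below, and integration against $\hat H$ gives $\sum\lambda_k\le1$. Convergence to $H_0$ would therefore give $Q=\psi H_0$, with $\psi$ continuous, convex and nonnegative.

Let $B=\{s:s_j<\eta s_k\text{ for all }j\ne k\}$, and let $x$ have $x_k=\eta$ and all other coordinates equal to $1$. The Poisson representation of $1/X_i$ gives
$$Q(B)=\frac{\eta\int_Bs_k\,dH_0}{\Lambda_{H_0}(x)}\le\eta H_0(B).$$
Since $Q(B)>0$, we have $\inf_B\psi\le\eta$. So $\psi$ vanishes at every vertex, hence everywhere, which is impossible. ∎

This does not conflict with the consistency of the empirical likelihood estimator of Einmahl and Segers [4], which uses only the angles of the most extreme observations.

## Appendix

**Proof of Lemma 2.2.** *The submodel.* Write $h_n=\sum c_kB_{k,m}$, so that $\sum c_k=O(m)$.

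For (i), take $h_n^\varphi=\sum\varphi(k/m)^2c_kB_{k,m}$. The triangle inequality gives
$$\big(\sqrt{h_n^\varphi}-|\varphi|\sqrt{h_n}\big)^2\le C\sum_kc_k(k/m-t)^2B_{k,m}(t).$$
The right side is bounded, because $(k/m-t)^2B_{k,m}\le w/m$, and its integral is $O(1/m)$. This proves (i).

For (ii), keep only the terms with $k/m\in J_n=[\eta_n,1-\eta_n]$. If $\eta_n\to0$ slowly enough, then $\limsup\int h_n^\circ\le H(0,1)$, and the discarded terms tend to zero locally uniformly by Hoeffding's inequality. These two facts imply (ii).

*The full model.* Use (2.5). Let $\Pi_{i,j}$ be the orthogonal projection in $L^2(\omega_i)$ onto the polynomials of degree at most $j$, and let $k_i=(m-\deg\omega_i)/2$. For (i), we average over $K$ cut-offs:
$$h_{n,K}=\frac1K\sum_{i=1}^2\ \sum_{k_i-K<j\le k_i}\omega_i\{\Pi_{i,j}(\varphi q_i)\}^2\in\mathcal K_m.$$
Each difference $\varphi q_i-\Pi_{i,j}(\varphi q_i)$ is a combination of at most $K+\deg\varphi$ orthonormal polynomials, with bounded coefficients. Hence $\sqrt{wh_{n,K}}\ge|\varphi|\sqrt{wh_n}-C_K$.

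Let $\chi$ be a polynomial. The commutator $\chi\Pi_{i,j}f-\Pi_{i,j}(\chi f)$ depends only on the coefficients of $f$ whose index is within $\deg\chi$ of $j$. The sum over $j$ of its squared norms is thus at most $C_\chi\int\omega_if^2$. It follows that
$$\Big(\int\chi^2h_{n,K}\Big)^{1/2}\le\Big(\int\chi^2\varphi^2h_n\Big)^{1/2}+\frac{C_{\chi,\varphi}}{\sqrt K}.$$
Let $K\to\infty$ so slowly that $C_K\le M_n$. Along a subsequence, $h_{n,K}$ converges weakly to some $H_1\le\varphi^2H$. Adding $\int(m+1)B_{\lfloor ms\rfloor,m}\,(\varphi^2H-H_1)(ds)$ gives $h_n^\varphi$.

For (ii), let $h_n^\circ=\sum_i\omega_i\{\Pi_{i,k_i}(1_{J_n}q_i)\}^2$. Then $\int h_n^\circ\le\int_{J_n}h_n$, whose upper limit is at most $H(0,1)$ if $\eta_n\to0$ slowly. By the Christoffel–Darboux formula,
$$\big|\sqrt{h_n^\circ(t)}-\sqrt{h_n(t)}\big|\le\frac C{w(t)^{1/4}}\int_{[0,1]\setminus J_n}\frac{\sqrt{h_n(s)}}{w(s)^{1/4}|t-s|}\,ds.$$
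This tends to zero locally uniformly, by the Cauchy–Schwarz inequality. ∎

**Proof of Lemma 2.3.** The weak convergence follows from the strong law and the Glivenko–Cantelli theorem. Choose integers $k,l$ with $D=o(k)$, $k=o(l)$ and $l=o(n)$. Divide $(0,1)$ into $k$ equal cells.

A tame sequence is uniformly approximated by finite sums $\sum_J1_J(r)f_{n,J}(t)$, over intervals $J$ with rational endpoints, where $f_{n,J}$ is bounded and has variation $O(D)$. Each $f_{n,J}$ lies between two bounded step functions on the cells, whose difference has Lebesgue integral $O(D/k)$. Since $P^a$ is absolutely continuous, it suffices to prove that, for fixed $J$,
$$\sup_E|(P_n^a-P^a)(J\times E)|\to0\quad\text{a.s.},$$
where $E$ runs through the $2^k$ unions of cells. With known margins, this follows from Hoeffding's inequality.

With ranks, view $J\times E$ as a subset of the unit square, on which $P^a$ has a density $f$. Its boundary lies on $O(k)$ monotone curves. Each curve meets $O(l)$ squares of the regular $l\times l$ grid. So $J\times E$ lies between two unions of squares whose areas differ by $O(k/l)$. It suffices to treat these at most $2^{k+1}$ unions.

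A pair of normalized ranks falls in the square of index $(i,j)$ exactly when the underlying uniform pair falls in $(x_{i-1},x_i]\times(y_{j-1},y_j]$. Here $x_i$ and $y_i$ are the marginal order statistics of rank $\lfloor i(n+1)/l\rfloor$, with the values $0$ and $1$ at the ends.

Consider our unions of rectangles with *arbitrary* cut points $x_i,y_j$. They pick out at most $2^{k+1}\binom{2n+l}l^2=e^{o(n)}$ subsets of any $2n$ points. The same is true after intersecting them with $\{T\notin\mathcal N\}$. By the inequality of Vapnik and Chervonenkis [21], they satisfy a uniform strong law.

The same inequality for unions of $l$ intervals gives $\sum_i|x_i-x_{i-1}-1/l|\to0$, and likewise for the $y_j$. Consequently,
$$\sum_{i,j}\Big|\int_{x_{i-1}}^{x_i}\int_{y_{j-1}}^{y_j}f-\int_{(i-1)/l}^{i/l}\int_{(j-1)/l}^{j/l}f\Big|\to0.$$
This is clear for continuous $f$, and follows in general by approximation in $L^1$. ∎

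**Proof of Lemma 4.1.** Let $z=(a,a',wa'')$. Then $\ell_a=\sigma\cdot z$, where
$$\sigma=\big(r(\alpha_0+\beta_0)/d_0-r,\ \ r\{(1-t)\alpha_0-t\beta_0\}/d_0,\ \ 1/d_0\big).$$
Thus $I(a,a)=\int z^\top Mz\,dt$, with $M(t)=\int\sigma\sigma^\top e^{-rA_0}d_0\,dr$. We have $M_{33}\asymp L$, the other entries are bounded, and $|M'|\lesssim1/w$.

The polynomial $r\mapsto d_0\,\sigma\cdot z$ has constant term $z_3$. So $z^\top Mz\gtrsim z_3^2$, and also $z^\top Mz\ge cLz_3^2-C(z_1^2+z_2^2)$. Hardy's inequality $\int(a^2+a'^2)\lesssim\int w^2a''^2$ now gives the equivalence of the norms. The formula $a'(s)=-\int(1_{\{t>s\}}-t)a''(t)\,dt$ gives the representer $\dot a_s$ of $a\mapsto a'(s)$, and the bound on its norm.

Now take $a=a_x$, and write $k=Mz$. Testing against functions whose second derivative has compact support gives
$$w(s)k_3(s)=-G(x,s)+\int G(t,s)k_1(t)\,dt+\int(1_{\{t<s\}}-s)k_2(t)\,dt.\tag{A.1}$$
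For $s\le1/2$, we deduce that $|k_3(s)|\lesssim1+s^{-1}\int_0^s|k_2|$. Moreover, $|k_2|\lesssim1+|a'|+|z_3|$ and $|a'(s)|\lesssim1+\int_s^{1/2}|z_3|\,dt/t$. Therefore
$$|z_3(s)|\le\frac C{L(s)}\Big\{1+\frac1s\int_0^s|z_3|+\int_s^{1/2}|z_3|\frac{dt}t\Big\}.$$

Fix $p\in(2,\infty)$. The two Hardy operators are bounded on $L^2$ and on $L^p$. Since $L(s)\to\infty$ as $s\to0$, the linear part of the right side is a contraction in both spaces on a small interval $(0,s_0)$. Iterating the inequality bounds $z_3$ in $L^p$, uniformly in $x$. By Hölder's inequality, $|z|+|k_3|\lesssim s^{-1/p}$. The other endpoint is symmetric.

Finally, (A.1) gives $(wk_3)'=k_2+O(1)$. Differentiating $z_3=(k_3-M_{31}a-M_{32}a')/M_{33}$ then gives $|z_3'|\lesssim w^{-1-1/p}$. ∎

**Proof of Lemma 4.2.** (i) The first claim needs proof only in the submodel. By Derriennic [2], the orthonormal Legendre polynomial $\pi_j$ is an eigenfunction of $f\mapsto(m+1)\sum_kB_{k,m}\int B_{k,m}f$. Its eigenvalue is
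$$\prod_{i=1}^j\frac{m+1-i}{m+1+i}\le e^{-j^2/D^2}.$$
Hence $|\int h\pi_j|\le2De^{-j^2/(2D^2)}$, and we may truncate the expansion at $j=D\log n$.

In both models, $\|h\|\lesssim D^2$. By the Bernstein–Walsh inequality, a polynomial of degree $k$ bounded by $1$ on $[0,1]$ is bounded by $e^{Ck\sqrt u}$ on the complex disc $|z|\le2u$. Truncating its Taylor series gives the second claim.

(ii) By Jackson's theorem, $h_0$ is within a negligible distance of a polynomial $h^0$ of degree $k=\lfloor D^{1/4}\rfloor$. The Bernstein operator $\mathsf B_m$ maps the polynomials of degree at most $k$ to themselves. On that space, Markov's inequality gives $\|\mathsf B_mp-p\|\le\|p''\|/(8m)\le k^4\|p\|/m$. So in the submodel, $h^0=\mathsf B_mp$ with $\|p-h^0\|\to0$, and $c_k^0=p(k/m)$.

(iii) This is the bracketing argument of [23]. By (i), the admissible members of $\mathcal K_m$ have an $n^{-10}$-net of size $\exp(D\log^Cn)$. Every density (2.2) in the model is at most $f_j^+=f_j+n^{-6}(1+r^2)e^{-r/2}$, for the density $f_j$ of some point of the net. By Markov's inequality,
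$$\mathrm P\Big\{\prod_i(f_j^+/f_0)(R_i,T_i)\ge1/2\Big\}\lesssim\exp\Big\{-\frac n2\int(\sqrt{f_j}-\sqrt{f_0})^2\Big\}.$$
By (ii), the maximal likelihood ratio is at least $1/2$ with probability tending to one. A union bound gives $\int(\sqrt{\hat f}-\sqrt{f_0})^2\prec\epsilon^2$.

Since $e^{-A(x)}$ is the probability of a fixed event, $\|a\|\prec\epsilon$. Finally, $1+y=e^{ra}\hat f/f_0$, and $R$ has uniformly exponential tails. Hence
$$P_0(y^2\wedge|y|)\asymp P_0(\sqrt{1+y}-1)^2\lesssim\int(\sqrt{\hat f}-\sqrt{f_0})^2+\|a\|^2.$$

(iv) We may restrict attention to $r\le\log^2n$. On $[0,u]$ or $[1-u,1]$, the functions $\alpha_h$ and $\beta_h$ are determined by the local values of $h$ and one constant. By (i), the restriction of a moderate family to $\{w\le u\}$ therefore has a uniform $n^{-2}$-net of size $\exp\{(1+D\sqrt u)\log^Cn\}$.

Split the space into $\{w\le\tau\}$ and the dyadic shells $\{u/2<w\le u\}$ beyond it; if $\varphi=1$, use a single piece. On each piece, $\varphi$ is constant up to a factor $2$. By Bernstein's inequality and a union bound, the deviation on a piece is at most $\eta$ times its contribution to $P_0\varphi F^2$, plus
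$$(\max\varphi)(1+D\sqrt u)\,n^{-1}\log^{C'}n,$$
where the maximum is over the piece. The exceptional probability is smaller than any power of $1/n$. Summing over the $O(\log n)$ pieces gives the result. ∎
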